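\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Hypothesis}[Theorem]{Hypothesis}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\N{\mathbb N}
\def\E{\mathbb E}
\newcommand{\Tr}{\operatorname{Tr}}

\title{Maximal $L^2$ regularity and the Stroock--Varadhan theorem in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove uniqueness in law, from every initial point, for stochastic evolution equations with merely continuous coefficients. The diffusion is nondegenerate and continuous for the Hilbert--Schmidt norm, and the drift contains a critical term $(-A)^{1/2}F$ with $F$ continuous. For additive noise this answers a question of Priola. Uniqueness may fail if the Hilbert--Schmidt norm is replaced by any weaker Schatten norm, if the exponent $1/2$ is increased, or if $F$ is only bounded and Borel.
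\end{abstract}

\maketitle

\section{Introduction}

This paper is about uniqueness in law for the equation
\begin{equation}\label{eq}
\left\{\begin{array}{l}
dX_t=\big(AX_t+(-A)^{1/2}F(t,X_t)+G(t,X_t)\big)dt+B(t,X_t)\,dW_t,\quad s\le t\le T,\\[4pt]
X_s=x,
\end{array}\right.
\end{equation}
in a separable Hilbert space $H$. The operator $A$ is self-adjoint, nonpositive and diagonal, $W$ is a cylindrical Wiener process, $F$ and $G$ take values in $H$, and $a:=BB^*$ is bounded and invertible. The term $(-A)^{1/2}F$ covers nonlinearities of Burgers and Cahn--Hilliard type. It does not take values in $H$, so the Girsanov theorem cannot remove it.

If $H=\R^d$, the theorem of Stroock and Varadhan \cite[Ch.~7]{SV} gives uniqueness as soon as $a$ is continuous in space, uniformly in time. Its proof uses Calder\'on--Zygmund estimates in $L^p$ with $p>1+d/2$, and this argument has no counterpart for $d=\infty$. Whether continuity suffices in infinite dimension was open even for $B=I$ and $G=0$. In that case uniqueness for continuous $F$ was stated in \cite{P1}, but the gradient estimate used there is false \cite{DP}. The correction \cite{P2} treats locally H\"older continuous $F$ and leaves the continuous case as an open problem.

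We show that continuity suffices for both coefficients. Let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. If the coefficients and $a^{-1}$ are locally bounded, and
\begin{equation}\label{cont}
\lim_{y\to x}\ \sup_{0\le t\le T}\big(\|a(t,y)-a(t,x)\|_2+|F(t,y)-F(t,x)|\big)=0\quad\text{for every }x,
\end{equation}
then \eqref{eq} has at most one solution in law for each initial datum. The function $G$ and the dependence on $t$ need only be Borel, and $a$ need not commute with $A$. Small discontinuities are allowed too.

Our starting point is the method of Cerrai and Lunardi \cite{CL}. Freezing the space variable in $a$ and $F$ produces a nonautonomous Ornstein--Uhlenbeck operator of the type they consider,
\begin{equation}\label{L}
L(t)\varphi(y)=\tfrac12\Tr\big(a_0(t)D^2\varphi(y)\big)+\big\langle Ay+(-A)^{1/2}F_0(t),D\varphi(y)\big\rangle .
\end{equation}
Its evolution family $P_{s,t}$ is given by Gaussian measures with covariances $Q(t,s)$. In \cite{CL} the Cameron--Martin formula is used to trade derivatives of the datum for Gaussian weights, whose size is governed by $Q(t,s)^{-1/2}$. This leads to maximal H\"older regularity for
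\begin{equation}\label{u}
u(t,y)=-\int_t^T P_{t,\sigma}\psi(\sigma,\cdot)(y)\,d\sigma .
\end{equation}
For bounded continuous $\psi$ it gives Zygmund regularity, which does not bound $D^2u$ and so cannot handle \eqref{cont}.

We make the same trade in a different norm. We fix one starting point $(s,x)$ and work in $L^2(\mu)$, where $\mu=dt\,\mu_t(dy)$ and $\mu_t$ is the Gaussian transition measure issued from $(s,x)$. In this space the direction of differentiation may depend on the point, and we take it to be the centered gradient of $u$. The outcome, proved in Section 2, is
\begin{equation}\label{intromax}
\int\big(\|D^2u\|_2^2+|(-A)^{1/2}Du|^2\big)\,d\mu\le C\int\psi^2\,d\mu,
\end{equation}
where $C$ depends only on the ellipticity constant of $a_0$. Moreover $u(s,x)=-\int\psi\,d\mu$. Thus the same norm controls the value of $u$ at the starting point, and no Sobolev embedding is needed.

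In Section 3 we derive from \eqref{intromax} a dimension-free estimate for occupation measures. We then prove well-posedness for Borel coefficients with small oscillation (Theorem \ref{Th:Borel}), and finally the uniqueness result described above (Theorem \ref{Th:main}).

Earlier perturbation results for variable diffusion in Hilbert spaces rest on H\"older continuity. Zambotti \cite{Z} treated perturbations of the identity that are H\"older continuous in the trace norm. Other conditions on the H\"older norms of the matrix entries are in \cite{ABGP,BP}. Recently Han \cite{H} proved weak uniqueness for the stochastic heat equation with a nondegenerate pointwise noise coefficient of any positive H\"older exponent. The papers \cite{ABGP,BP,H} allow increments of $a$ that are not Hilbert--Schmidt, so their results neither contain ours nor follow from it. For unbounded drifts see also \cite{BOS}. With the invariant measure in place of $\mu_t$, estimates like \eqref{intromax} are classical \cite[Ch.~10]{DZ2}, and a finite dimensional nonautonomous version is in \cite{GL}. Those estimates do not control the solution at a given point. The perturbation and localization scheme of Section 3 is that of \cite{SV}, and smallness in the Hilbert--Schmidt norm is a condition of the type introduced by Cordes \cite{C}.

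Section 4 contains three examples. The first is the Burgers equation with a continuous flux. The second shows that \eqref{cont} is sharp in two ways: uniqueness fails for some $a$ that is uniformly continuous in every Schatten norm $\|\cdot\|_p$, $p>2$, and, for each $\gamma\in(1/2,1)$, for some drift $(-A)^\gamma F$ with $F$ bounded and uniformly continuous. The third shows that it also fails for $B=I$, $\gamma=1/2$ and some bounded Borel $F$.

\subsection{Notations and assumptions}

The norms of $H$ and of $\R^d$ are denoted by $|\cdot|$. The norm of $L^2(\mu)$ is denoted by $\|\cdot\|_\mu$, also for vector and matrix valued functions; matrices carry the Hilbert--Schmidt norm.

\begin{Hypothesis}\label{H1}
There is an orthonormal basis $\{e_k\}$ of $H$ with $Ae_k=-\lambda_ke_k$ and $\lambda_k\ge0$. Through this basis, $H=\ell^2\subset\R^\N$. The state space $E$ is a complete separable metric space with a continuous injection into $\R^\N$.
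\end{Hypothesis}

The main case is $E=H$. One may also take a space of continuous functions, or a space larger than $H$, as is necessary when $A=0$. Borel subsets of $E$ are Borel in $\R^\N$, by the Lusin--Souslin theorem.

\begin{Hypothesis}\label{H2}
The maps $F,G:[0,T]\times E\to H$ are Borel, and the operators $a(t,x)$ are symmetric, with Borel entries. For every $x\in E$ there is $\nu=\nu(x)\in(0,1]$ such that:
\begin{itemize}
\item[(i)] $\nu I\le a(t,x)\le\nu^{-1}I$ for all $t\in[0,T]$;
\item[(ii)] $F$ and $G$ are bounded on $[0,T]\times U$ for some neighborhood $U$ of $x$;
\item[(iii)] $\displaystyle\limsup_{y\to x}\ \sup_{0\le t\le T}\big(\|a(t,y)-a(t,x)\|_2+|F(t,y)-F(t,x)|\big)<\nu^3/12$.
\end{itemize}
\end{Hypothesis}

Let $b_k$ and $a_{kl}$ be progressively measurable processes. A continuous adapted process $X$ in $\R^\N$ is said to have \emph{characteristics} $(b,a)$ if the processes
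\[
M^k_t=X^k_t-X^k_s-\int_s^t\big(-\lambda_kX^k_\sigma+b_k(\sigma)\big)d\sigma
\]
are local martingales with $[M^k,M^l]_t=\int_s^ta_{kl}(\sigma)d\sigma$. A \emph{solution} of \eqref{eq} is a process, on any filtered probability space, with continuous paths in $E$, with $X_s=x$, and with characteristics
\[
b_k(t)=\lambda_k^{1/2}F_k(t,X_t)+G_k(t,X_t),\qquad a_{kl}(t)=\langle a(t,X_t)e_k,e_l\rangle .
\]
Every weak mild solution with continuous paths is a solution in this sense, as one sees by taking coordinates.

We use three standard facts on martingale problems.
\begin{itemize}
\item[(M1)] The conditional law of a solution, given its past up to a stopping time $\tau$, is almost surely the law of a solution starting from $(\tau,X_\tau)$.
\item[(M2)] If, for every starting point, any two solutions have the same one-time marginals, then uniqueness in law holds.
\item[(M3)] Suppose that each entry of the characteristics is bounded and that there is exactly one solution law $\mathbb P_{s,x}$ for every $(s,x)$. Then $\mathbb P_{s,x}$ is Borel in $(s,x)$, and a solution up to a stopping time $\tau$, continued according to $\mathbb P_{\tau,X_\tau}$, is a solution.
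\end{itemize}
See \cite[Sections 6.1, 6.2 and Exercise 6.7.4]{SV}. The proofs use only that the state space is Polish and that countably many martingales determine the problem; compare \cite[Sections 4.4--4.6]{EK}.

\section{The frozen evolution family}

Fix $\nu\in(0,1]$, a bounded Borel function $F_0:[0,T]\to H$, and symmetric operators $a_0(t)$ with Borel entries such that $\nu I\le a_0(t)\le\nu^{-1}I$. We call $(a_0,F_0,\nu)$ \emph{frozen data}.

For $s<T$ and $x\in\R^\N$, let $Z$ be the process in $\R^\N$ with generator \eqref{L} and $Z_s=x$. The law $\mu_t$ of $Z_t$ is Gaussian. Its mean and covariance, read coordinate by coordinate, are
\[
m(t)=e^{(t-s)A}x+\int_s^te^{(t-\sigma)A}(-A)^{1/2}F_0(\sigma)d\sigma,\qquad
Q(t,s)=\int_s^te^{(t-\sigma)A}a_0(\sigma)e^{(t-\sigma)A}d\sigma .
\]
We set $P_{s,t}\varphi(x)=\int\varphi\,d\mu_t$ and define a measure of mass $T-s$ on $[s,T]\times\R^\N$ by
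\[
\mu(dt,dy)=dt\,\mu_t(dy).
\]
Since $A$ is diagonal, the first $d$ coordinates of $Z$ form a process of the same kind in $\R^d$, with the same $\nu$. All the computations of this section take place in $\R^d$, and no constant depends on $d$.

Let $\mathcal P$ be the space of finite sums $\sum_jc_j(t)p_j(y)$, where the $c_j$ are bounded Borel functions and the $p_j$ are polynomials in finitely many coordinates. It is dense in $L^2(\mu)$. Indeed, if $g\perp\mathcal P$, then for a.e.\ $t$ the function $g(t,\cdot)$ is orthogonal to all polynomials in the Gaussian space $L^2(\mu_t)$, and so it vanishes.

The operator $L(t)$ preserves the polynomials in $d$ variables of degree at most $n$. Hence, for $\psi\in\mathcal P$, the problem
\begin{equation}\label{Kol}
\partial_tu+L(t)u=\psi,\qquad u(T,\cdot)=0
\end{equation}
is a finite linear system of ordinary differential equations. Its solution belongs to $\mathcal P$ and has Lipschitz coefficients. By It\^o's formula it is given by \eqref{u}, and in particular
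\begin{equation}\label{point}
u(s,x)=-\int\psi\,d\mu .
\end{equation}

Let $q(t)$ be the diagonal matrix with entries $q_k(t)=\int_0^{t-s}e^{-2\lambda_k\sigma}d\sigma$. Then
\begin{equation}\label{q}
q_k'=1-2\lambda_kq_k,\qquad \lambda_kq_k\le\tfrac12,\qquad q_k(t)\le t-s .
\end{equation}

\begin{Lemma}\label{Le:Q}
In $\R^d$, for $s<t\le T$,
\[
\nu q(t)\le Q(t,s)\le\frac{t-s}{\nu}I,\qquad Q(t,s)^{-1}\le\frac1\nu\Big(\frac{I}{t-s}-2A\Big).
\]
\end{Lemma}

\begin{proof}
The bounds on $a_0$ give $\nu q\le Q\le\nu^{-1}q$, and hence $Q^{-1}\le\nu^{-1}q^{-1}$. The inequality $z/(1-e^{-z})\le1+z$ for $z>0$ gives $q_k(t)^{-1}\le(t-s)^{-1}+2\lambda_k$.
\end{proof}

The next lemma is the differentiated Cameron--Martin formula on which \cite[Section 2]{CL} is based, in its classical form for variable directions.

\begin{Lemma}\label{Le:CM}
Let $\mathcal N$ be a Gaussian measure on $\R^d$ with mean $m$ and invertible covariance $Q$. For a polynomial vector field $w$ set $\delta(w)=\langle Q^{-1}(y-m),w\rangle-\operatorname{div}w$. Then, for every polynomial $\varphi$,
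\begin{equation}\label{ibp}
\int\langle D\varphi,w\rangle\,d\mathcal N=\int\varphi\,\delta(w)\,d\mathcal N,
\qquad
\Big|Q^{1/2}\!\int D\varphi\,d\mathcal N\Big|^2\le\int\varphi^2d\mathcal N .
\end{equation}
If the matrix $Dw$ is symmetric, then
\begin{equation}\label{div}
\int\delta(w)^2d\mathcal N=\int\big(\langle Q^{-1}w,w\rangle+\|Dw\|_2^2\big)d\mathcal N .
\end{equation}
\end{Lemma}

\begin{proof}
Differentiating the Cameron--Martin formula for the shift $\varepsilon h$ at $\varepsilon=0$ gives
\[
\int\langle D\varphi,h\rangle\,d\mathcal N=\int\varphi\,\langle Q^{-1/2}h,Q^{-1/2}(y-m)\rangle\,d\mathcal N .
\]
Apply this to $\varphi w_j$ with $h=e_j$ and sum over $j$ to get the identity in \eqref{ibp}. For the inequality, take $h=Q^{1/2}h'$ with $|h'|=1$ and use the Cauchy--Schwarz inequality. Finally, $\partial_j\delta(w)=(Q^{-1}w)_j+\delta(\partial_jw)$. Two applications of the identity in \eqref{ibp} therefore give
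\[
\int\delta(w)^2d\mathcal N=\sum_j\int w_j\,\partial_j\delta(w)\,d\mathcal N
=\int\Big(\langle Q^{-1}w,w\rangle+\sum_{i,j}\partial_iw_j\,\partial_jw_i\Big)d\mathcal N .\qedhere
\]
\end{proof}

\begin{Theorem}\label{Th:max}
Let $\psi\in\mathcal P$, let $u$ solve \eqref{Kol}, and set
\[
\Gamma u:=\Big(\|D^2u\|_2^2+|(-A)^{1/2}Du|^2+\frac{|Du|^2}{T-s}\Big)^{1/2}.
\]
Then $\|\Gamma u\|_\mu\le6\nu^{-3}\|\psi\|_\mu$.
\end{Theorem}

\begin{proof}
Choose $d$ such that $\psi$, and hence $u$, depends only on the first $d$ coordinates. Differentiating \eqref{Kol} in space and using It\^o's formula, we obtain
\begin{equation}\label{grad}
d\big[Du(t,Z_t)\big]=(D\psi-ADu)(t,Z_t)\,dt+D^2u(t,Z_t)\,a_0(t)^{1/2}dW_t,
\end{equation}
where $a_0$ now stands for its $d\times d$ block and $W$ is a Brownian motion in $\R^d$. Set
\[
v(t)=\E\,Du(t,Z_t),\qquad \beta(t)=\E\,D\psi(t,Z_t),\qquad w(t,y)=Du(t,y)-v(t).
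\]
Taking expectations in \eqref{grad} gives $v'=\beta-Av$, and $v(T)=0$.

\smallskip
\emph{Step 1. The centered part.}
The process $w(t,Z_t)$ has mean zero, drift $D\psi-\beta-Aw$, and the same martingale part as \eqref{grad}. It vanishes at $t=T$. It also vanishes at $t=s$, because $Z_s$ is deterministic. It\^o's formula for $|w(t,Z_t)|^2$ thus yields
\[
0=\int\Big(2\langle w,D\psi\rangle+2|(-A)^{1/2}w|^2+\|D^2u\,a_0^{1/2}\|_2^2\Big)d\mu .
\]
We apply \eqref{ibp} to $\mu_t$ for each $t>s$ and get
\begin{equation}\label{energy}
\mathcal E:=\nu\|D^2u\|_\mu^2+2\|(-A)^{1/2}w\|_\mu^2\le2\|\psi\|_\mu\|\delta(w)\|_\mu .
\end{equation}
Since $w(t,\cdot)$ has mean zero and $Dw=D^2u$, the Gaussian Poincar\'e inequality and Lemma \ref{Le:Q} give
\begin{equation}\label{poinc}
\frac1{t-s}\int|w|^2d\mu_t\le\frac1\nu\int\|D^2u\|_2^2\,d\mu_t .
\end{equation}
This absorbs the singularity of $Q(t,s)^{-1}$ at $t=s$. Indeed, by \eqref{div}, Lemma \ref{Le:Q} and \eqref{poinc},
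\[
\|\delta(w)\|_\mu^2\le\frac2\nu\|(-A)^{1/2}w\|_\mu^2+(1+\nu^{-2})\|D^2u\|_\mu^2\le2\nu^{-3}\mathcal E .
\]
As $\mathcal E$ is finite, \eqref{energy} implies $\mathcal E\le8\nu^{-3}\|\psi\|_\mu^2$. Using \eqref{poinc} again, we find
\begin{equation}\label{step1}
\|D^2u\|_\mu^2+\|(-A)^{1/2}w\|_\mu^2+\frac{\|w\|_\mu^2}{T-s}\le\big(8\nu^{-4}+4\nu^{-3}+8\nu^{-5}\big)\|\psi\|_\mu^2 .
\end{equation}

\emph{Step 2. The mean.}
By Lemma \ref{Le:Q} and the inequality in \eqref{ibp},
\[
\sum_k\int_s^Tq_k\beta_k^2\,dt\le\nu^{-1}\|\psi\|_\mu^2 .
\]
From $v_k'=\lambda_kv_k+\beta_k$ and \eqref{q} we get $(q_kv_k^2)'=v_k^2+2q_kv_k\beta_k$. The function $q_kv_k^2$ vanishes at $s$ and at $T$. Integrating and using the Cauchy--Schwarz inequality, we obtain $\int_s^Tv_k^2\,dt\le4\int_s^Tq_k^2\beta_k^2\,dt$. By the two inequalities in \eqref{q},
\begin{equation}\label{step2}
\sum_k\Big(\lambda_k+\frac1{T-s}\Big)\int_s^Tv_k^2\,dt\le6\sum_k\int_s^Tq_k\beta_k^2\,dt\le6\nu^{-1}\|\psi\|_\mu^2 .
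\end{equation}
The functions $v_k$ and $w_k$ are orthogonal in $L^2(\mu_t)$. Adding \eqref{step1} and \eqref{step2} gives $\|\Gamma u\|_\mu^2\le26\nu^{-5}\|\psi\|_\mu^2$, which implies the statement.
\end{proof}

\section{Stroock--Varadhan type theorems}

We keep the frozen data of Section 2. Let $\mathcal C_{s,T}$ be the closed convex set of triples $(K,\Phi,\Psi)$, with $K$ a symmetric Hilbert--Schmidt operator and $\Phi,\Psi\in H$, such that
\[
\|K\|_2+|\Phi|+\sqrt{T-s}\,|\Psi|\le\nu^3/12 .
\]
For such a triple and $u\in\mathcal P$ we set
\begin{equation}\label{R}
Ru:=\tfrac12\Tr(KD^2u)+\langle\Phi,(-A)^{1/2}Du\rangle+\langle\Psi,Du\rangle,
\qquad\text{so that}\quad |Ru|\le\frac{\nu^3}{12}\,\Gamma u .
\end{equation}

\begin{Proposition}\label{Pr:occ}
Let $(K,\Phi,\Psi)$ be a progressively measurable process with values in $\mathcal C_{s,T}$. Let $X$ have characteristics $\big((-A)^{1/2}(F_0+\Phi)+\Psi,\ a_0+K\big)$, with $X_s=x$. Then, for every Borel function $g$,
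\begin{equation}\label{occ}
\E\int_s^T|g(t,X_t)|\,dt\le2\sqrt{T-s}\;\|g\|_\mu .
\end{equation}
In particular the occupation measure $dt\,\mathbb P(X_t\in dy)$ has a density in $L^2(\mu)$.
\end{Proposition}

\begin{proof}
Bounded continuous functions of $t$ and finitely many coordinates are dense in the $L^2$ space of the sum of $\mu$ and the occupation measure. It is therefore enough to consider such $g$. Projection on the first $d$ coordinates preserves the assumptions, so we may work in $\R^d$.

\smallskip
\emph{Step 1. Regularization.}
Take $Z$ independent of $X$ and of its filtration. For $0<r<1$ put
\[
X^r_t=m(t)+r\big(X_t-m(t)\big)+\sqrt{1-r^2}\,\big(Z_t-m(t)\big).
\]
This process satisfies the assumptions with the triple $(r^2K,r\Phi,r\Psi)$. We claim that its occupation measure has a density $\rho\in L^2(\mu)$. In this step constants may depend on $d$ and $r$.

Let $Y_t=Q(t,s)^{-1/2}(X_t-m(t))$. Given $X$, the vector $Q(t,s)^{-1/2}(X^r_t-m(t))$ is Gaussian with mean $rY_t$ and covariance $(1-r^2)I$. Its density with respect to the standard Gaussian measure has $L^2$ norm
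\[
(1-r^4)^{-d/4}\exp\Big(\frac{r^2|Y_t|^2}{2(1+r^2)}\Big)\le(1-r^4)^{-d/4}e^{|Y_t|^2/4}.
\]
By Minkowski's inequality, the claim follows if $\sup_{t>s}\E\,e^{|Y_t|^2/4}<\infty$. We have
\[
Y_t=Q(t,s)^{-1/2}\int_s^te^{(t-\sigma)A}\big((-A)^{1/2}\Phi+\Psi\big)d\sigma+N_t,\qquad
N_t:=Q(t,s)^{-1/2}\int_s^te^{(t-\sigma)A}dM_\sigma .
\]
The first term is bounded uniformly in $t$, by Lemma \ref{Le:Q}. Since $a_0+K\le\frac32a_0$, for $h\in\R^d$ the variable $\langle h,N_t\rangle$ is the final value of a continuous martingale with bracket at most $\frac32|h|^2$. Hence $\E\,e^{\langle h,N_t\rangle}\le e^{3|h|^2/4}$. Integrating in $h$ against the centered Gaussian measure with covariance $\frac35I$ gives $\E\,e^{3|N_t|^2/10}\le10^{d/2}$. As $3/10>1/4$, the claim is proved.

\smallskip
\emph{Step 2. The uniform bound.}
Let $\psi\in\mathcal P$ and let $u$ solve \eqref{Kol}. All moments of $X^r$ are bounded, so It\^o's formula and \eqref{point} give
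\begin{equation}\label{ito}
\E\int_s^T\psi(t,X^r_t)\,dt-\int\psi\,d\mu=-\E\int_s^TRu(t,X_t^r)\,dt,
\end{equation}
where $R$ is formed with the triple of $X^r$. By \eqref{R} and Theorem \ref{Th:max},
\[
\Big|\int\psi\,(\rho-1)\,d\mu\Big|\le\frac{\nu^3}{12}\int\rho\,\Gamma u\,d\mu\le\frac12\|\rho\|_\mu\|\psi\|_\mu .
\]
Since $\mathcal P$ is dense, $\|\rho-1\|_\mu\le\frac12\|\rho\|_\mu$. The norm $\|\rho\|_\mu$ is finite by Step 1, so $\|\rho\|_\mu\le2\|1\|_\mu=2\sqrt{T-s}$. This is \eqref{occ} for $X^r$. We conclude by letting $r\to1$.
\end{proof}

The following routine lemma serves both for existence and for the examples. It holds equally for processes in $\R^d$.

\begin{Lemma}\label{Le:limit}
Let $X^j$, $j\in\N$, start from $(s,x)$, and let each entry of their characteristics be bounded uniformly in $j$. Then their laws are tight in $C([s,T];\R^\N)$. Suppose that $X^j\to X$ in law, and that to each entry $c^j$ there corresponds a bounded Borel function $c$ on $[s,T]\times\R^\N$ such that:
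\begin{itemize}
\item[(a)] $\int_s^t\big(c^j(\sigma)-c(\sigma,X^j_\sigma)\big)d\sigma\to0$ in probability, for every $t$;
\item[(b)] either $c$ is continuous, or there are a finite measure $\mu'$ and a constant $C$ such that $\E\int_s^T|g(t,X^j_t)|dt\le C\|g\|_{\mu'}$ for all $j$ and all Borel functions $g$ of time and of the coordinates on which $c$ depends.
\end{itemize}
Then $X$ has characteristics with entries $c(t,X_t)$.
\end{Lemma}

\begin{proof}
Each coordinate is tight by Kolmogorov's criterion, and this gives tightness in the product space.

If $c$ is continuous, then $\int_s^tc(\sigma,X^j_\sigma)d\sigma$ converges in law, jointly with $X^j$, to $\int_s^tc(\sigma,X_\sigma)d\sigma$. In the second case of (b) the bound passes to $X$, first for bounded continuous $g$ and then for Borel $g$. Approximating $c$ in $L^2(\mu')$ by bounded continuous functions, we get the same convergence. The argument applies jointly to finitely many entries and times.

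By (a), the martingales $M^k$ and $M^kM^l-\int a_{kl}$ of $X^j$ converge in law at fixed times, jointly with $X^j$, to the corresponding functionals of $X$. They are bounded in $L^2$. Hence the martingale identities, tested against bounded continuous functions of the past, pass to the limit.
\end{proof}

\begin{Theorem}\label{Th:Borel}
Let $E=\R^\N$, and let the coefficients be Borel on $[s_0,T]\times\R^\N$. Suppose that $(a-a_0,F-F_0,G)$ takes values in $\mathcal C_{s_0,T}$ for some frozen data $(a_0,F_0,\nu)$. Then for every $(s,x)\in[s_0,T]\times\R^\N$ equation \eqref{eq} has a solution, and its law is unique.
\end{Theorem}

\begin{proof}
Let $s<T$, and note that $\mathcal C_{s_0,T}\subset\mathcal C_{s,T}$.

\smallskip
\emph{Step 1. Uniqueness.}
By Proposition \ref{Pr:occ}, the occupation measures of two solutions have densities $\rho,\rho'\in L^2(\mu)$. Let $\psi\in\mathcal P$, let $u$ solve \eqref{Kol}, and form $Ru$ with the triple $(a-a_0,F-F_0,G)$. Now $Ru$ is a Borel function of $(t,y)$, the same for both solutions, and $\|Ru\|_\mu\le\frac12\|\psi\|_\mu$ by Theorem \ref{Th:max}. Writing \eqref{ito} for the two solutions and subtracting, we obtain
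\[
\Big|\int\psi\,(\rho-\rho')\,d\mu\Big|=\Big|\int Ru\,(\rho-\rho')\,d\mu\Big|\le\frac12\|\psi\|_\mu\|\rho-\rho'\|_\mu .
\]
Hence $\rho=\rho'$. The marginals of the two solutions agree for almost every $t$, and then for every $t$ by continuity of the paths. Since $(s,x)$ is arbitrary, (M2) gives uniqueness in law.

\smallskip
\emph{Step 2. Existence.}
Approximate $(a-a_0,F-F_0,G)$ in $L^2(\mu)$ by Lipschitz triples $(K^j,\Phi^j,\Psi^j)$ that depend on $t$ and on the first $d_j$ coordinates. After composing with the metric projection onto $\mathcal C_{s,T}$, they take values in this set. The operator $(a_0+K^j)^{1/2}$ is Lipschitz in space, because $a_0+K^j\ge\frac\nu2I$.

The corresponding equation has a solution $X^j$: its first $d_j$ coordinates solve a finite dimensional Lipschitz equation, and the others then solve linear equations. Estimate \eqref{occ} holds for every $X^j$, and it gives conditions (a) and (b) of Lemma \ref{Le:limit}. Any limit point of $X^j$ is therefore a solution.
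\end{proof}

We can now prove the main result.

\begin{Theorem}\label{Th:main}
Under Hypotheses \ref{H1} and \ref{H2}, for every $(s,x)\in[0,T]\times E$ any two solutions of \eqref{eq} have the same law on $C([s,T];E)$.
\end{Theorem}

\begin{proof}
Call an open ball of $E$ of radius $r\le1$ \emph{good} if there are frozen data $(a_0,F_0,\nu)$ such that
\[
\|a(t,y)-a_0(t)\|_2+|F(t,y)-F_0(t)|+\sqrt r\,|G(t,y)|\le\nu^3/12
\]
for all $t\in[0,T]$ and all $y$ in the ball. Let $r(x)$ be the supremum of the radii of the good balls centered at $x$. Hypothesis \ref{H2}, with $a_0=a(\cdot,x)$ and $F_0=F(\cdot,x)$, shows that $r(x)>0$. A ball of smaller radius contained in a good ball is good. Hence the function $r$ is $1$-Lipschitz.

\smallskip
\emph{Step 1. Uniqueness up to an exit time.}
Let $U$ be the open ball with center $x$ and radius $r(x)/2$. It is good. Put
\[
T'=\big(s+r(x)/2\big)\wedge T,\qquad \tau=\inf\{t\ge s:X_t\notin U\}\wedge T'.
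\]
Define new coefficients on $[s,T']\times\R^\N$, equal to $(a,F,G)$ on $U$ and to $(a_0,F_0,0)$ outside $U$, where $(a_0,F_0,\nu)$ are the frozen data of $U$. Theorem \ref{Th:Borel} applies to them on $[s,T']$. Denote the resulting laws by $\mathbb P_{t,y}$.

Let $X$ solve \eqref{eq}. Up to time $\tau$ it also solves the new equation. If we continue it after $\tau$ according to $\mathbb P_{\tau,X_\tau}$, then by (M3) we obtain a process with law $\mathbb P_{s,x}$. On $\{\tau<T'\}$ we have $X_\tau\notin U$. Therefore $\tau$ is also the exit time from $U$, truncated at $T'$, of the continued process. The exit time from a Borel set is a universally measurable function of the path. It follows that $\mathbb P_{s,x}$ determines the law of $X_{\cdot\wedge\tau}$.

\smallskip
\emph{Step 2. Iteration.}
On $C([s,T];E)$ let $\tau_0=s$, and let $\tau_{n+1}$ be the time of Step 1 for the starting point $(\tau_n,X_{\tau_n})$. Suppose that two solution laws agree up to $\tau_n$. By (M1) and Step 1, their conditional laws given the past at $\tau_n$ agree almost surely up to $\tau_{n+1}$. By induction, the two laws agree up to every $\tau_n$.

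Each path is uniformly continuous, and $r$ has a positive minimum on its range. Thus for each path $\tau_n=T$ for all large $n$, and the two laws coincide.
\end{proof}

\begin{Corollary}\label{Cor}
Let Hypothesis \ref{H1} hold with $E=H$, and let $F:H\to H$ be continuous. Let $B(x)=I+B_1(x)$ be invertible for every $x$, where $B_1$ is a continuous map from $H$ to the Hilbert--Schmidt operators. Then for every $x\in H$ the continuous weak mild solutions of
\[
dX_t=\big(AX_t+(-A)^{1/2}F(X_t)\big)dt+B(X_t)\,dW_t,\qquad X_0=x,
\]
all have the same law.
\end{Corollary}

\begin{proof}
The map $a-I=B_1+B_1^*+B_1B_1^*$ is continuous in the Hilbert--Schmidt norm, and each $a(x)$ is positive and invertible. So Hypothesis \ref{H2} holds.
\end{proof}

The case $B_1=0$ is the problem left open in \cite{P2}.

\section{Examples}

Throughout this section $H=L^2(0,\pi)$ and $A$ is the Dirichlet Laplacian, so that $\lambda_k=k^2$. We take $s=0$ and fix $T>0$.

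\subsection{Example 1.}
Consider the Burgers type equation
\begin{equation}\label{burgers}
\partial_tX=\partial_\xi^2X+\partial_\xi\big(h(X)\big)+\dot W,\qquad X(t,0)=X(t,\pi)=0,
\end{equation}
with space-time white noise. The operator $(-A)^{-1/2}\partial_\xi$ extends to a contraction of $H$. Equation \eqref{burgers} is \eqref{eq} with $B=I$, $G=0$ and $F(y)=(-A)^{-1/2}\partial_\xi(h\circ y)$.

If $h$ is continuous with at most linear growth, then $F$ is continuous on $H$, and Corollary \ref{Cor} gives uniqueness in law for every initial datum in $H$.

Now let $E$ be the space of continuous functions vanishing at $0$ and $\pi$. Let $h$ be a locally bounded Borel function such that $\limsup_{z'\to z}|h(z')-h(z)|\le1/25$ for every $z$. By Fatou's lemma, the left-hand side of Hypothesis \ref{H2}(iii) is at most $\sqrt\pi/25<1/12$. Hence jointly continuous solutions of \eqref{burgers} are unique in law. This covers every continuous flux, with no growth condition, and also fluxes with small jumps.

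\subsection{Example 2.}
In the remaining examples each group of modes is driven by a group of higher modes. Two solutions are obtained from two boundary conditions at infinite frequency, as in the usual construction of distinct Gibbs measures.

The solutions are first built in $\R^\N$, starting from $0$. They have a diagonal diffusion with $I\le a\le2I$, and a drift $(-A)^\gamma F$ with $F$ bounded and $\gamma<1$. The processes $W^k=\int a_{kk}^{-1/2}dM^k$ are then independent Brownian motions, and
\[
X_t=\int_0^t(-A)^\gamma e^{(t-\sigma)A}F(X_\sigma)\,d\sigma+\int_0^te^{(t-\sigma)A}a(X_\sigma)^{1/2}dW_\sigma .
\]
The first term is continuous in $H$ because $\gamma<1$. The second is continuous by the factorization method \cite{DZ1}, since $\sum_k\lambda_k^{-3/4}<\infty$. So all these processes are mild solutions with continuous paths in $H$.

\begin{Theorem}\label{Th:sharp}
Each of the following equations has two solutions starting from $0$ with different laws.
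\begin{itemize}
\item[(i)] $dX=AX\,dt+a(X)^{1/2}dW$, for a suitable diagonal $a$ with $I\le a\le2I$ such that $a-I$ is bounded and uniformly continuous on $H$ in the Schatten norm $\|\cdot\|_p$, for every $p>2$.
\item[(ii)] $dX=(AX+(-A)^\gamma F(X))dt+dW$, for any given $\gamma\in(1/2,1)$ and a suitable bounded uniformly continuous $F:H\to H$.
\end{itemize}
\end{Theorem}

\begin{proof}
We shall choose disjoint finite sets $J_n\subset\N$, numbers $\varepsilon_n\in(0,1]$, and Lipschitz functions $\theta_n$ with values in $[0,1]$ that depend only on the coordinates in $J_n$. Let $\Pi_n$ be the projection on these coordinates. In case (ii), $J_n$ is a singleton $\{k_n\}$. The coefficients are, respectively,
\begin{equation}\label{coeff}
a(y)=I+\sum_n\varepsilon_n\theta_{n+1}(y)\Pi_n,\qquad F(y)=\sum_n\varepsilon_n\theta_{n+1}(y)e_{k_n}.
\end{equation}
For $i\in\{0,1\}$, let $Z^{n,i}$ solve the equations of the block $J_n$ with $\theta_{n+1}$ replaced by the constant $i$. Put $\chi(z)=(z\vee0)\wedge1$.

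\smallskip
\emph{Step 1. One block.}
Given $\eta_n>0$ and the earlier blocks, we can arrange that
\begin{equation}\label{detect}
\E\int_0^T|\theta_n(Z^{n,i}_t)-i|\,dt\le\eta_n,\qquad i=0,1.
\end{equation}

In case (i), let $J_n$ have $d_n\ge2^n$ elements, and set
\[
\varepsilon_n=\frac{\log d_n}{\sqrt{d_n}},\qquad V_n(y)=\frac2{d_n}\sum_{k\in J_n}\lambda_ky_k^2,\qquad\theta_n=\chi\Big(\frac{V_n-1}{\varepsilon_n}\Big).
\]
The function $\theta_n$ is Lipschitz, since it is locally Lipschitz and constant outside a bounded subset of $\R^{J_n}$. The coordinates of $Z^{n,i}_t$ are independent centered Gaussian variables with variances $(1+i\varepsilon_n)(1-e^{-2\lambda_kt})/(2\lambda_k)$. Let $\lambda=\min_{k\in J_n}\lambda_k$. Then $V_n(Z_t^{n,i})$ has variance at most $8/d_n$, and its mean differs from $1+i\varepsilon_n$ by at most $2e^{-2\lambda t}$. So the left-hand side of \eqref{detect} is at most
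\[
\frac{\sqrt8\,T}{\log d_n}+\frac1{\varepsilon_n\lambda}.
\]
We choose first $d_n$ and then $\lambda$ large.

In case (ii), set $\varepsilon_n=2^{-n}$, $\lambda=\lambda_{k_n}$ and $\theta_n(y)=\chi(\lambda^{1-\gamma}y_{k_n}/\varepsilon_n)$. Now $Z^{n,i}_t$ has mean $i\varepsilon_n\lambda^{\gamma-1}(1-e^{-\lambda t})$ and variance at most $1/(2\lambda)$. The left-hand side of \eqref{detect} is at most $\lambda^{-1}+T\lambda^{1/2-\gamma}/\varepsilon_n$, which is small for large $k_n$.

In case (i) we have $\sum_n\|\varepsilon_n\Pi_n\|_p=\sum_nd_n^{1/p-1/2}\log d_n<\infty$ for every $p>2$. Thus both series in \eqref{coeff} are uniformly convergent series of bounded Lipschitz maps, and the coefficients have the stated regularity.

\smallskip
\emph{Step 2. Choice of the blocks.}
Let $Y$ solve the equations of $J_n$, with the same noise as $Z^{n,i}$, and with $\theta_{n+1}$ replaced by a progressively measurable process $\vartheta$ with values in $[0,1]$. The It\^o isometry in case (i), and the Cauchy--Schwarz inequality in case (ii), give
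\begin{equation}\label{compare}
\E\int_0^T|\theta_n(Y_t)-\theta_n(Z^{n,i}_t)|\,dt\le C_n\Big(\E\int_0^T|\vartheta_t-i|\,dt\Big)^{1/2}.
\end{equation}
The constant $C_n$ is known once the $n$-th block is chosen. We choose the blocks successively, with $\eta_1=T/5$ and $C_n\sqrt{2\eta_{n+1}}\le\eta_n$.

\smallskip
\emph{Step 3. Two solutions.}
Define $X^{N,i}$ as follows. Its block $J_N$ is $Z^{N,i}$. The blocks $J_{N-1},\dots,J_1$ are obtained in this order from the equations with coefficients \eqref{coeff}. All other coordinates solve $dX^k=-\lambda_kX^kdt+dW^k$. By \eqref{detect}, \eqref{compare} and downward induction,
\[
\E\int_0^T|\theta_n(X^{N,i}_t)-i|\,dt\le2\eta_n,\qquad n\le N .
\]
For large $N$, each entry of the characteristics of $X^{N,i}$ is the one given by \eqref{coeff}, which is a bounded continuous function on $\R^\N$. By Lemma \ref{Le:limit}, a limit point $X^i$ is a solution. Finally,
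\[
\E\int_0^T\theta_1(X^0_t)\,dt\le\frac{2T}5<\frac{3T}5\le\E\int_0^T\theta_1(X^1_t)\,dt .\qedhere
\]
\end{proof}

\subsection{Example 3.}
Large discontinuities of $a$ can destroy uniqueness already in finite dimension \cite{N}. A bounded Borel drift cannot do so there, by the Girsanov theorem. We show that the critical drift can, so that some smallness of the oscillation of $F$ is needed in Hypothesis \ref{H2}(iii).

\begin{Theorem}\label{Th:nonBorel}
There is a bounded Borel map $F:H\to H$ such that
\[
dX=\big(AX+(-A)^{1/2}F(X)\big)dt+dW,\qquad X_0=0,
\]
has two solutions with different laws.
\end{Theorem}

\begin{proof}
Let $S(z)=\operatorname{sign}(z)\mathbf 1_{\{|z|>1\}}$. Let $\varrho$ be the probability density on $\R$ proportional to $\exp\big(-z^2/2+((z\vee-1)\wedge1)\big)$, and put $c=\int S\varrho\,dz$. Then $c>0$, because $\varrho(z)=e^2\varrho(-z)$ for $z>1$.

For indices $k_1<k_2<\cdots$ to be chosen, write
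\[
\ell_n=\lambda_{k_n},\qquad \xi_n=\sqrt{2\ell_n}\,y_{k_n},\qquad g_n=\mathbf 1_{\{|\xi_1|\le1,\dots,|\xi_n|\le1\}},
\]
and define
\[
F(y)=\frac1{\sqrt2\,c}\sum_ng_n\,S(\xi_{n+1})\,e_{k_n}.
\]
The $n$-th term vanishes unless $n+1$ is the first index $j$ with $|\xi_j|>1$. So at most one term is nonzero, and $|F|\le1/(\sqrt2c)$. The equations for the selected modes are
\begin{equation}\label{chain}
d\xi_n=\ell_n\big(-\xi_n+c^{-1}g_nS(\xi_{n+1})\big)dt+\sqrt{2\ell_n}\,dW^{k_n},\qquad\xi_n(0)=0 .
\end{equation}

Let $\Sigma_N^\pm$ be the system of the first $N$ equations \eqref{chain}, with $c^{-1}g_NS(\xi_{N+1})$ replaced by $\pm g_N$ in the last one. By the Girsanov theorem it has a unique solution in law. The same theorem and the Cauchy--Schwarz inequality give, for $n\le N$ and Borel $g$,
\begin{equation}\label{girs}
\E\int_0^T|g(t,\xi_1,\dots,\xi_n)|\,dt\le C\Big(\E\int_0^Tg^2(t,\xi^0_1,\dots,\xi_n^0)\,dt\Big)^{1/2}.
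\end{equation}
Here $\xi^0$ solves the equations without the nonlinear terms, and $C$ depends only on $T$ and $\ell_1,\dots,\ell_n$.

\smallskip
\emph{Step 1. Averaging.}
We claim that, for fixed $k_1,\dots,k_N$, the first $N$ components of $\Sigma^\pm_{N+1}$ converge in law to the solution of $\Sigma_N^\pm$ as $\ell:=\ell_{N+1}\to\infty$. By the symmetry $\xi\mapsto-\xi$, it suffices to treat the sign $+$. We use the classical corrector method of averaging theory. Let $\varphi(0)=0$ and
\[
\varphi'(z)=\frac1{\varrho(z)}\int_{-\infty}^z(S-c)\varrho\,dz' .
\]
Since $\int(S-c)\varrho\,dz=0$, we have $|\varphi'(z)|\le C/(1+|z|)$. Moreover
\[
\varphi''+\big(\mathbf 1_{[-1,1]}(z)-z\big)\varphi'=S-c,\qquad z\ne\pm1 .
\]
Thus $\varphi'$ is Lipschitz and piecewise $C^1$, and It\^o's formula applies to $\varphi$.

Let $\zeta\in C_c^\infty((-1,1)^N)$, evaluated at $(\xi_1,\dots,\xi_N)$. Where $\zeta\neq0$ we have $g_{N+1}=\mathbf 1_{[-1,1]}(\xi_{N+1})$. Hence
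\[
d\big[\zeta\varphi(\xi_{N+1})\big]=\ell\,\zeta\,\big(S(\xi_{N+1})-c\big)dt+\sqrt{2\ell}\,\zeta\varphi'(\xi_{N+1})\,dW^{k_{N+1}}+\varphi(\xi_{N+1})\,d\zeta .
\]
The drift and diffusion coefficients of the process $\zeta$ are bounded uniformly in $\ell$. So are the second moments of $\xi_{N+1}$, since $|\xi_{N+1}-\xi^0_{N+1}|\le1$ when the same noise is used. Dividing by $\ell$, we see that
\[
\int_0^t\zeta\,\big(S(\xi_{N+1})-c\big)\,d\sigma\to0\quad\text{in mean square.}
\]
By \eqref{girs}, we can choose $\zeta$ so that $\E\int_0^T|\zeta-g_N|\,dt$ is arbitrarily small, uniformly in $\ell$. Therefore
\[
\int_0^t\big(c^{-1}g_NS(\xi_{N+1})-g_N\big)d\sigma\to0\quad\text{in probability}.
\]
This is condition (a) of Lemma \ref{Le:limit}, and \eqref{girs} is condition (b). Every limit point thus solves $\Sigma_N^+$, and the claim follows from uniqueness for that system.

\smallskip
\emph{Step 2. Two solutions.}
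Let $\pi_N^\pm$ be the law of the first component of $\Sigma^\pm_N$, and let $\operatorname{dist}$ be a metric for weak convergence of laws on $C([0,T])$. Take $k_1=1$. The drifts of $\Sigma_1^+$ and $\Sigma_1^-$ differ on $[-1,1]$, where the solutions spend a positive time. Hence $\Delta:=\operatorname{dist}(\pi_1^+,\pi_1^-)>0$. By Step 1 we can choose $k_2,k_3,\dots$ successively so that
\[
\operatorname{dist}(\pi^\pm_{N+1},\pi_N^\pm)\le2^{-N-2}\Delta,\qquad N\ge1 .
\]

Return to the variables $y$, and complete $\Sigma_N^\pm$ to a process in $\R^\N$ by adding independent solutions of $dX^k=-\lambda_kX^kdt+dW^k$ in the other coordinates. The entry $F_{k_n}$ depends only on $\xi_1,\dots,\xi_{n+1}$, and for $N>n$ the $n$-th equation of $\Sigma_N^\pm$ is exactly \eqref{chain}. By \eqref{girs} and Lemma \ref{Le:limit}, limit points $X^\pm$ as $N\to\infty$ exist and solve the full equation. The laws of their components $\xi_1$ lie within $\Delta/4$ of $\pi_1^+$ and $\pi_1^-$ respectively, so they are different.
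\end{proof}

\end{document}
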